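\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{\mathrm d}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\ind}{\mathbf 1}
\allowdisplaybreaks

\title{Smoothing, irreducibility, and exponential mixing\\
for the stochastic thin-film equation\\ with an interface potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

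\begin{abstract}
We determine the long-time behaviour of the one-dimensional stochastic thin-film equation with a repulsive interface potential and coloured conservative noise, in It\^o or Stratonovich form. The mobility and the noise may vanish at zero height, where the potential blows up. For every mass, and for all mobilities and potentials in the well-posedness theory of Agresti and Sauerbrey, we construct an invariant measure. If the Fourier amplitudes of the noise decay no faster than $e^{-|k|^\theta}$ for some $\theta<4$, the semigroup is strong Feller and irreducible, and all transition probabilities converge in total variation to a unique invariant measure. For the physical mobilities, including the no-slip one, the convergence is exponential and uniform over all initial profiles, and finitely many forced modes are enough for uniqueness. The intensity of the noise is arbitrary and the potential need not be convex.
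\end{abstract}

\tableofcontents

\section{Introduction}
A stochastic evolution forgets its initial state when three mechanisms cooperate. The dynamics must return to a compact region, the noise must connect any two parts of that region, and nearby states must produce nearby laws. The last two requirements are usually expressed by irreducibility and by the strong Feller property. Both become hard to verify when the noise coefficient can vanish. We verify all three for a basic model of fluctuating hydrodynamics, in which the leading differential operator degenerates together with the noise.

\subsection{State of the art and open problems}
The stochastic thin-film equation was derived in \cite{DMS,GMR} to describe thermal effects in the spreading and dewetting of liquid films. Fischer and Gr\"un \cite{FG} constructed martingale solutions in the presence of an interface potential. Further existence results include \cite{GG,DGGG} without potential and \cite{MG} in two dimensions. Agresti and Sauerbrey \cite{AS} then proved global well-posedness in one dimension, for coloured noise and a large class of mobilities and potentials. Their theorem provides the Markov process studied here.

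Much less is known for large times. In \cite{KMMS} the equation is driven by a single spatially constant Brownian motion, and solutions become flat. For space-time white noise, Gess, Otto and Sauerbrey \cite{GOS} construct a reversible diffusion by Dirichlet forms; see \cite{GGKO} for a discrete counterpart. There the Gibbs measure is the input of the construction, and the process is determined up to an exceptional set of initial data. With coloured noise no explicit Gibbs measure is available. To our knowledge, both existence and uniqueness of an invariant measure have remained open for the equation of \cite{FG,AS}.

The methods used for neighbouring models do not transfer directly. The fourth-order equation in \cite{BFR} is semilinear with additive noise. Ergodicity for second-order conservative equations in \cite{FGG} rests on an $L^1$-contraction, which the thin-film equation lacks. The classical theory for multiplicative noise \cite{PZ} needs a uniformly bounded inverse of the noise coefficient.

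Scarpa and Zanella \cite{SZ} recently removed this last condition for one-dimensional Allen--Cahn equations whose drift is singular at the zeros of the noise. They use singular integral functionals to quantify how close the solution comes to these zeros, and thereby control the inverse of the noise along trajectories. This idea is the starting point of the present paper.

\subsection{Presentation of the model}
The height $u>0$ of a film over $\T=\mathbb R/\mathbb Z$ evolves according to
\begin{equation}\label{eq0}
\d u=\partial_x\big(m(u)\,\partial_xp\big)\,\d t+\partial_x\big(\sqrt{m(u)}\,\d B\big),
\qquad p=-u_{xx}+\phi'(u).
\end{equation}
The noise $B$ is a spatially homogeneous Wiener process, and the stochastic term is read in either the It\^o or the Stratonovich sense. The main examples are the no-slip mobility $m(r)=r^3$, the Navier-slip mobility $m(r)=r^3+\lambda r^2$, and positive multiples of the Lennard-Jones potential $\phi(r)=r^{-8}-r^{-2}+1$. Other periods reduce to period one by rescaling.

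The mass $M=\int_\T u$ is conserved. Without noise, \eqref{eq0} is a gradient flow of the energy
\[
E(u)=\int_\T\Big(\tfrac12u_x^2+\phi(u)\Big).
\]
If $\phi''(M)<-4\pi^2$, the minimisers of $E$ are not constant, and their translates form a continuum of steady droplets. Uniqueness of the invariant measure must therefore come from the noise.

\subsection{Heuristic idea}
The only barrier in \eqref{eq0} is $u=0$. We measure the approach to it by the energy and by entropies of the type introduced in \cite{BF,BBD}. If these functionals can be controlled uniformly in time, then $1/\sqrt{m(u)}$ is controlled as well. A small displacement $w$ of the profile can then be produced by shifting the velocity of $B$ by $m(u)^{-1/2}\partial_x^{-1}w$.

For smooth noise this shift is generally too rough to lie in the Cameron--Martin space. We keep only its first $N$ Fourier modes and leave the remainder to the fourth-order dissipation. This damps $w$ at a rate of almost $N^4$, at a price equal to the inverse of the $N$-th noise amplitude. Letting $N$ diverge in finite time removes $w$ at finite total cost.

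\subsection{Main results and technical strategy}
The first result is the existence of an invariant measure. The bound of the energy production by an entropy dissipation comes from \cite{AS}, where it is used on finite time intervals. We turn it into a Lyapunov inequality with time-independent constants and, for the physical mobilities, superlinear dissipation.

The second result is the strong Feller property. In place of the exact inverse and the Bismut--Elworthy--Li formula of \cite{SZ}, we use the truncated inverse just described as a feedback. Coupling by change of measure with a diverging gain is due to Wang \cite{Wang}, and the growing frequency window goes back to Lebeau and Robbiano \cite{LR}. See \cite{LX} for another recent use of control theory to obtain strong Feller properties.

The third result is irreducibility. As in \cite{PZ,SZ}, it is proved by adding a relaxation drift. The last two results concern uniqueness: we obtain mixing in total variation when all modes are forced, and uniqueness when finitely many are. The latter uses generalised couplings in the spirit of \cite{GMR17,KS18}.

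\subsection{Structure of the paper}
Assumptions and statements are in Section~\ref{sec:main}. Section~\ref{sec:est} derives the a priori estimates and constructs an invariant measure. Section~\ref{sec:sf} treats the strong Feller property, and Section~\ref{sec:irr} irreducibility and uniqueness.

\section{Setting and main results}\label{sec:main}

\subsection{Notation}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(\T)$, and $|\cdot|$ for the norm of $\ell^2=\ell^2(\mathbb Z)$. Integrals without a domain are over $\T$. For $w$ of zero mean we use
\begin{equation}\label{interp}
\begin{gathered}
\|w\|_\infty\le\|w_x\|\le\|w\|^{1/2}\|w_{xx}\|^{1/2},\\
\|w\|_\infty\lesssim\|w\|^{3/4}\|w_{xx}\|^{1/4},\qquad
\|w_x\|_\infty\lesssim\|w\|^{1/4}\|w_{xx}\|^{3/4}.
\end{gathered}
\end{equation}
We set $\|\mu-\mu'\|_\TV=\sup_{\mathcal A}|\mu(\mathcal A)-\mu'(\mathcal A)|$. The letter $\M$ denotes a continuous local martingale starting at zero, which may change between formulas. Expectations of differential inequalities are taken by localisation and Fatou's lemma.

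\subsection{Functional and probabilistic setting}
Fix $M>0$. The state space is the Polish space
\[
\X=\Big\{y\in H^1(\T):\ \min y>0,\ \int y=M\Big\}
\]
with the $H^1$ topology, and $K_R=\{y\in\X:E(y)\le R\}$ for $R\ge2$. Let $\mathrm{BL}$ be the class of functions $f:\X\to[0,1]$ that are Lipschitz for the $L^2$ distance. The $L^2$ and $H^1$ topologies have the same Borel sets in $\X$. Hence $\|\mu-\mu'\|_\TV=\sup_{f\in\mathrm{BL}}|\mu(f)-\mu'(f)|$.

Let $W=(\beta_k)_{k\in\mathbb Z}$ be independent Brownian motions on a stochastic basis satisfying the usual conditions. Put $e_0=1$, and $e_k=\sqrt2\cos(2\pi kx)$, $e_{-k}=\sqrt2\sin(2\pi kx)$ for $k\ge1$. Given amplitudes $q_k$, set $\psi_k=q_ke_k$, $\Sigma h=\sum_kh_k\psi_k$ and $B=\Sigma W$. We always assume that $m,\phi:(0,\infty)\to(0,\infty)$ are smooth and that the following hold.
\begin{itemize}
\item[(A1)] There are $n\in\mathbb R$ and $\nu\in[0,6)$ such that $r^{n+2}\lesssim m(r)\lesssim r^n$ for $r\le1$ and $1\lesssim m(r)\lesssim r^\nu$ for $r\ge1$. Moreover $r|m'(r)|+r^2|m''(r)|\lesssim m(r)$.
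\item[(A2)] There are $\vt>\max\{2,6-2n\}$ and $c_0>0$ such that $r^{-\vt}\lesssim\phi(r)$ and $r^{-\vt-2}-c_0\lesssim\phi''(r)\lesssim r^{-\vt-2}$.
\item[(A3)] $q_k=q_{-k}\ge0$ and $\sum_k(1+k^4)q_k^2\le Q<\infty$.
\end{itemize}
Conditions (A1)--(A2) are those of \cite{AS}. Some statements also require one or both of the following.
\begin{itemize}
\item[(A4)] There is $n'<\vt+2$ such that $m(r)\gtrsim r^{n'}$ for $r\le1$.
\item[(A5)] There are $\theta\in(0,4)$ and $c_1,c_2>0$ such that $q_k\ge c_1e^{-c_2|k|^\theta}$ for all $k$.
\end{itemize}
With the Lennard-Jones potential, (A1), (A2) and (A4) hold for Navier slip and for $m(r)=r^n$ with any $n\in[0,6)$. Condition (A5) allows polynomial, exponential and Gaussian decay.

A constant is called \emph{structural} if it depends only on $m,\phi,M,Q$. Unless stated otherwise, $c$, $C$ and the constants in $\lesssim$ are structural, and $C_R$ is bounded by a structural power of $R$.

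\subsection{Operators and solutions}
Put $g=\sqrt m$, so that $r|g'|+r^2|g''|\lesssim g$. Since $\sum_k\psi_k^2\equiv\sum_kq_k^2$, the It\^o form of \eqref{eq0} is
\begin{equation}\label{eq}
\d u=\partial_xJ(u)\,\d t+G(u)\,\d W,
\end{equation}
where
\[
J(u)=m(u)p_x+b(u)u_x=-m(u)u_{xxx}+\Phi(u)u_x,\qquad G(u)h=\partial_x\big(g(u)\Sigma h\big),
\]
and $\Phi=m\phi''+b$. Here $b=0$ in the It\^o case and $b=\frac12(\sum_kq_k^2)(g')^2$ in the Stratonovich case. In both cases $0\le b(r)\lesssim m(r)/r^2$.

A solution is an adapted process with paths in $C([0,\infty);\X)\cap L^2_{\rm loc}([0,\infty);H^3)$ that satisfies \eqref{eq} in $H^{-1}$.

\begin{thm}[{\cite[Sections 1.1--1.2]{AS}}]\label{th:AS}
On every stochastic basis, and for every $y\in\X$, equation \eqref{eq} has a unique solution $u^y$ starting from $y$. Uniqueness also holds up to any stopping time.
\end{thm}

Only the local theory of \cite{AS} is really needed. It says that a maximal solution can stop existing only if $\|u\|_{H^1}$ is unbounded or $\inf u=0$, and Proposition~\ref{prop:1} below excludes both.

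Pathwise uniqueness gives uniqueness in law \cite{Kurtz}. By the standard argument \cite{Ond}, $P_tf(y)=\E f(u^y(t))$ defines a Markov semigroup, whose kernels we denote by $P_t(y,\cdot)$. After localisation to the sets $K_R$, It\^o's formula applies to $\|u_x\|^2$ and to $\int f(u)$ for smooth $f$; see \cite{Kry}.

A \emph{control} is a bounded, progressively measurable, $\ell^2$-valued process $h$ that vanishes after a deterministic time. By Girsanov's theorem, $W+\int_0^\cdot h$ is a cylindrical Wiener process under a measure $\P^h\sim\P$. Applying Theorem~\ref{th:AS} under $\P^h$, we obtain a unique solution $v=v^{z,h}$ of
\begin{equation}\label{eq:ctrl}
\d v=\partial_xJ(v)\,\d t+G(v)h\,\d t+G(v)\,\d W,\qquad v(0)=z.
\end{equation}
Its law under $\P^h$ is the law of $u^z$, and its restriction to $[0,t]$ depends only on $h|_{[0,t]}$. If $\int_0^\infty|h|^2\le\mathfrak c$ almost surely, the Cauchy--Schwarz inequality gives
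\begin{equation}\label{CS}
\P(\mathcal A)\le e^{\mathfrak c/2}\,\P^h(\mathcal A)^{1/2}\quad\text{for every event }\mathcal A.
\end{equation}
For a bounded stopping time $\tau$, Pinsker's inequality gives
\begin{equation}\label{Pinsker}
\big\|\P|_{\mathcal F_\tau}-\P^h|_{\mathcal F_\tau}\big\|_\TV\le\frac12\Big(\E\int_0^\tau|h|^2\,\d t\Big)^{1/2}.
\end{equation}

\subsection{Main results}
\begin{thm}[Existence of an invariant measure]\label{th:ex}
The semigroup $P$ has an invariant probability measure, and every such measure $\mu$ is concentrated on $H^3$. Under {\rm(A4)} there are structural $c,C,\varkappa>0$ such that
\[
\mu(\min u\le r)\le C\exp(-cr^{-\varkappa})\qquad\text{for all }r>0.
\]
\end{thm}

\begin{thm}[Strong Feller property]\label{th:sf}
Assume {\rm(A5)}. For all $T,\eta>0$ and $R_0\ge2$ there is $C'>0$ such that
\[
\|P_T(y,\cdot)-P_T(z,\cdot)\|_\TV\le\eta+C'\|y-z\|\qquad\text{for all }y,z\in K_{R_0}.
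\]
In particular, $P_Tf$ is continuous on $\X$ for every bounded Borel function $f$.
\end{thm}

\begin{thm}[Irreducibility]\label{th:irr}
If $q_k>0$ for all $k$, then $P_T(y,\mathcal O)>0$ for every $T>0$, every $y\in\X$ and every non-empty open set $\mathcal O\subset\X$.
\end{thm}

\begin{thm}[Uniqueness and mixing]\label{th:uniq}
Assume {\rm(A5)}. Then the invariant probability measure $\mu$ is unique, has full support, and is equivalent to $P_t(y,\cdot)$ for all $t>0$ and $y\in\X$. Moreover $\|P_t(y,\cdot)-\mu\|_\TV\to0$ as $t\to\infty$, for every $y\in\X$. If {\rm(A4)} also holds, there are $C',\omega>0$ such that
\[
\sup_{y\in\X}\|P_t(y,\cdot)-\mu\|_\TV\le C'e^{-\omega t}\qquad\text{for all }t\ge0.
\]
\end{thm}

\begin{thm}[Finitely many forced modes]\label{th:fin}
Assume {\rm(A4)}. There is a structural integer $N_*$ such that the invariant probability measure is unique whenever $q_k>0$ for all $|k|\le N_*$.
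\end{thm}

\begin{remark}
The exponent $4$ in (A5) is the natural threshold. For the linear equation $\d u=-u_{xxxx}\,\d t+\partial_x\d B$ with $q_k=e^{-|k|^\theta}$ and $\theta>4$, the Cameron--Martin theorem shows that the semigroup is never strong Feller. Theorem~\ref{th:fin} requires no lower bound on the non-zero amplitudes, but $N_*$ depends on $m,\phi,M,Q$. We make no claim about a fixed small number of modes, and the rate $\omega$ is not explicit.
\end{remark}

\subsection{Consequences on the film height}
Every trajectory stays positive. The next statement shows that no deterministic lower bound exists, and that droplets have no preferred position in equilibrium.

\begin{cor}
Assume {\rm(A5)}. For all $t,r>0$ and $y\in\X$ we have $\P(\min u^y(t)<r)>0$ and $\mu(\min u<r)>0$. The measure $\mu$ is translation invariant, and $\int_\X u(x)\,\mu(\d u)=M$ for all $x\in\T$.
\end{cor}
\begin{proof}
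The set $\{\min u<r\}$ is open and non-empty, so Theorems~\ref{th:irr} and~\ref{th:uniq} give the first claim. The law of $B$ is translation invariant. Hence every translate of $\mu$ is invariant for $P$, and so equals $\mu$. The mean height is then constant in $x$, and its integral is $M$.
\end{proof}

\section{Uniform estimates and existence of an invariant measure}\label{sec:est}

\subsection{Measuring the approach to the barrier}
By (A1)--(A2) we can fix $0<s<s'<1$ with $s<\frac\vt2+n-3$ and $s'>\nu-5$. Let $\varpi(r)=r^s+r^{s'}$, and define $S\ge0$ by $S''=\varpi/m$ and $S(1)=S'(1)=0$. Set
\[
\mathcal S(u)=\int S(u),\qquad D(u)=\int m(u)p_x^2,
\]
\[
A(u)=1+\int\varpi(u)\big(u_{xx}^2+u^{-2}u_x^4+u^{-\vt-2}u_x^2\big),
\]
with $A=\infty$ outside $H^2$ and $D=\infty$ outside $H^3$. Write $\underline u=\min u$ and $\overline u=\max u$.

\begin{lem}\label{lem:bar}
There is $\kappa\in(0,\frac14]$ such that, for all $u\in\X$ and $\eps>0$,
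\begin{gather}
E\gtrsim1,\qquad\underline u^{-1}\lesssim E^{\frac2{\vt-2}},\qquad\overline u\lesssim E^{\frac13},\qquad
\Big\|\frac{m(u)}{u^2\varpi(u)}\Big\|_\infty\lesssim E^{1-\kappa},\label{b1}\\
\underline u^{\,s-\vt}+\overline u^{\,s'+5}\lesssim A,\qquad E\lesssim A^2,\label{b2}\\
\int\varpi(u)\big(1+u^2+u_x^2+u^{-2}u_x^2\big)\le\eps A+C_\eps.\label{b3}
\end{gather}
\end{lem}
\begin{proof}
Jensen's inequality gives $E\gtrsim M^{-\vt}$. Since $u$ takes the value $M$, we have
\[
\|u^\gamma\|_\infty\le M^\gamma+|\gamma|\int u^{\gamma-1}|u_x|\qquad\text{for every }\gamma\in\mathbb R.
\]
For $\gamma=1-\frac\vt2$ and $\gamma=\frac32$, the Cauchy--Schwarz inequality bounds the last integral by $CE$ and $CE^{1/2}$ respectively. This gives the bounds on $\underline u$ and $\overline u$ in \eqref{b1}. Next, $m/(r^2\varpi)$ is at most $Cr^{n-2-s}$ for $r\le1$ and at most $Cr^{\nu-2-s'}$ for $r\ge1$. By the choice of $s$ and $s'$,
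\[
\frac{2(2+s-n)}{\vt-2}<1\qquad\text{and}\qquad\frac{\nu-2-s'}3<1,
\]
and the last bound in \eqref{b1} follows.

For $\gamma=\frac{s-\vt}2$ the integral is at most $A^{1/2}$. For $\gamma=\frac{s'+5}4$ it equals $\int u^{(s'-2)/4}|u_x|\,u^{3/4}$, which is at most $A^{1/4}M^{3/4}$. This proves the first part of \eqref{b2}. Consequently
\begin{equation}\label{b4}
\int\varpi(u)u^2\lesssim\overline u^{\,s'+1}\lesssim A^{1/3},\qquad
\int\varpi(u)u_x^2\le A^{1/2}\Big(\int\varpi(u)u^2\Big)^{1/2}\lesssim A^{2/3}.
\end{equation}
Together with $\int\varpi(u)\lesssim1$ and $r^{-2}\le\eps r^{-\vt-2}+C_\eps$, this gives \eqref{b3}.

Finally, (A2) implies $\phi(r)\lesssim r^{-\vt}+r$. As $\vt>2s$, we obtain
\[
E\lesssim\underline u^{-s}\int\varpi(u)u_x^2+\underline u^{-\vt}+1\lesssim A^{\vt/(\vt-s)}\le A^2.\qedhere
\]
\end{proof}

Two consequences will be used repeatedly. By \eqref{b1}, elements of $K_R$ satisfy $C_R^{-1}\le u\le C_R$, and $K_R$ is compact for the $L^2$ distance. By \eqref{b2}, each set $\{A\le R\}$ is bounded in $H^2$ and bounded away from zero, hence relatively compact in $\X$.

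\subsection{Uniform estimates}
Set $\D=A+E^{\kappa-1}D\ge1$. We write $\mathcal LF$ for the drift in It\^o's formula for $F(u)$ along \eqref{eq}.

\begin{prop}[First estimate]\label{prop:1}
There is a structural $\Lambda_0>0$ such that $V=1+E^\kappa+\Lambda_0\mathcal S$ satisfies
\begin{equation}\label{Lyap}
\mathcal LV\le C-c\,\D.
\end{equation}
In particular, for all $y\in\X$, $T>0$ and $R\ge2$,
\begin{equation}\label{Lyap2}
\E\int_0^T\D(u^y)\,\d t\lesssim V(y)+T,\qquad
\P\Big(\sup_{[0,T]}E(u^y)\ge R\Big)\lesssim\frac{V(y)+T}{R^\kappa}.
\end{equation}
\end{prop}
\begin{proof}
We start with the entropy:
\[
\mathcal L\mathcal S=-\int\varpi(u)u_xp_x-\int S''(u)b(u)u_x^2+\frac12\sum_k\int S''(u)|\partial_x(g(u)\psi_k)|^2.
\]
Two integrations by parts give
\[
-\int\varpi(u)u_xp_x=-\int\varpi(u)u_{xx}^2+\frac13\int\varpi''(u)u_x^4-\int\varpi(u)\phi''(u)u_x^2.
\]
Since $\varpi''(r)\le-c\varpi(r)/r^2$, by (A2) this is at most $-c(A-1)+C\int\varpi(u)u_x^2$. The term with $b$ is non-positive, and the It\^o term is at most $C\int\varpi(u)(1+u^{-2}u_x^2)$. By \eqref{b3}, $\mathcal L\mathcal S\le C-cA$.

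For the energy,
\[
\mathcal LE=-D-\int b(u)u_xp_x+\frac12\sum_k\int\Big(|\partial_x^2(g(u)\psi_k)|^2+\phi''(u)|\partial_x(g(u)\psi_k)|^2\Big).
\]
We apply Young's inequality to the second term and expand the derivatives in the third. This gives
\[
\mathcal LE\le-\frac D2+C\int\frac{m(u)}{u^2}\Big(u_{xx}^2+u^{-2}u_x^4+u^{-\vt-2}u_x^2+u^2+u_x^2+u^{-2}u_x^2+u^{-\vt}\Big).
\]
By \eqref{b1} we may replace $m(u)/u^2$ by $CE^{1-\kappa}\varpi(u)$. By \eqref{b2}--\eqref{b3} the remaining integral is at most $CA$. Concavity of $r^\kappa$ then yields
\[
\mathcal L(E^\kappa)\le-\tfrac\kappa2E^{\kappa-1}D+CA.
\]
Taking $\Lambda_0$ large gives \eqref{Lyap}. Optional stopping gives \eqref{Lyap2}.
\end{proof}

\begin{prop}[Second estimate]\label{prop:2}
Assume {\rm(A4)}. There are structural $\eps_0,\varsigma>0$ such that $V^{1+\eps_0}\lesssim A$ and such that $Z=e^{\varsigma V}\D$ has the following property. If $h$ is a control with $\|\Sigma h\|\le1$, then $v=v^{z,h}$ satisfies
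\begin{equation}\label{Z1}
\E\int_0^tZ(v)\,\d r\lesssim e^{\varsigma V(z)}+t,
\end{equation}
and, for $z\in K_R$ and $L>0$,
\begin{equation}\label{Z2}
\P\Big(\int_0^tZ(v)\,\d r>L(1+t)\ \text{for some }t\ge0\Big)\le C'L^{-2},
\end{equation}
where $C'$ depends only on $R$ and on structural constants.
\end{prop}
\begin{proof}
We may assume $s+2<n'<\vt+2$. Then $S(r)\lesssim r^{s+2-n'}+r^{s'+2}$, so \eqref{b2} and \eqref{b4} give
\[
V\lesssim A^{1/2}+A^{(n'-2-s)/(\vt-s)}+A^{1/3}.
\]
All three exponents are less than one, which proves the first claim.

Along \eqref{eq:ctrl} we have
\[
\d V=\mathcal LV\,\d t-(\Gamma,\Sigma h\,\d t+\Sigma\,\d W),\qquad
\Gamma=g(v)\big(\kappa E^{\kappa-1}p_x+\Lambda_0S''(v)v_x\big).
\]
Now $\varpi^2/m\lesssim\varpi\,r^{-\vt-2}$ for $r\le1$, and $\varpi^2/m\lesssim r^{2s'}$ for $r\ge1$. By \eqref{b2},
\[
\int v^{2s'}v_x^2\le A^{1/2}\big(M\overline v^{\,3s'+1}\big)^{1/2}\lesssim A.
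\]
Hence $\|\Gamma\|^2\lesssim\D$. For all sufficiently small $\varsigma'>0$, the drift of $e^{\varsigma'V}$ is therefore at most $\varsigma'e^{\varsigma'V}(C-c\D)$. Since $\D\gtrsim V$, it follows that
\begin{equation}\label{expV}
\d e^{\varsigma'V}\le\big(C-c\,e^{\varsigma'V}\D\big)\d t+\d\M,\qquad
\d\langle\M\rangle\lesssim e^{2\varsigma'V}\D\,\d t,
\end{equation}
with constants depending on $\varsigma'$. Fix $\varsigma$ such that this holds for $\varsigma'=\varsigma$ and for $\varsigma'=2\varsigma$. The first choice gives \eqref{Z1}, together with
\[
c\int_0^tZ(v)\,\d r\le e^{\varsigma V(z)}+Ct+\M_t.
\]
The second choice shows that this martingale satisfies $\E\langle\M\rangle_t\le C'(1+t)$, because $V$ is bounded on $K_R$. By Doob's inequality,
\[
\sum_{i\ge0}\P\Big(\sup_{t\le2^i}|\M_t|>\ell\,2^{i-1}\Big)\le C'\ell^{-2}\qquad\text{for all }\ell>0.
\]
This proves \eqref{Z2}.
\end{proof}

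\subsection{Dependence on the initial datum}
For $u,v\in\X\cap H^3$ and $w=v-u$, put
\[
\mathcal E(u,v)=-2\big(J(v)-J(u),w_x\big)+\sum_k\big\|\partial_x\big((g(v)-g(u))\psi_k\big)\big\|^2.
\]
If $u=u^y$ and $v=v^{z,h}$, It\^o's formula reads
\begin{equation}\label{Itow}
\d\|w\|^2=\big(\mathcal E(u,v)+2(G(v)h,w)\big)\d t+\d\M.
\end{equation}

\begin{prop}[Third estimate]\label{prop:3}
There is a structural $j>0$ such that, for all $R\ge2$, all $u,v\in K_R\cap H^3$ and all $\xi\in\ell^2$,
\begin{gather}
\mathcal E(u,v)\le-R^{-j}\|w_{xx}\|^2+\big(R^j+\|u_{xxx}\|^2\big)\|w\|^2,\label{diff}\\
\|u_{xxx}\|^2\le R^j\D(u),\qquad2|(G(v)\xi,w)|\le R^j|\xi|.\label{diff2}
\end{gather}
\end{prop}
\begin{proof}
On the range of the elements of $K_R$, the functions $m$, $1/m$, $m'$, $g'$, $g''$, $\phi''$ and $\Phi$ are bounded by $C_R$. Let $\widetilde\Phi'=\Phi$. Then
\begin{align*}
-(J(v)-J(u),w_x)={}&-\int m(v)w_{xx}^2-\int m'(v)v_xw_xw_{xx}\\
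&+\int(m(v)-m(u))u_{xxx}w_x+\int\big(\widetilde\Phi(v)-\widetilde\Phi(u)\big)w_{xx}.
\end{align*}
The first term is at most $-C_R^{-1}\|w_{xx}\|^2$. By \eqref{interp}, the other three are bounded by
\[
C_R\Big(\|w\|^{1/4}\|w_{xx}\|^{7/4}+\|u_{xxx}\|\,\|w\|^{5/4}\|w_{xx}\|^{3/4}+\|w\|\,\|w_{xx}\|\Big).
\]
The noise term in $\mathcal E$ is at most $C\|g(v)-g(u)\|_{H^1}^2\le C_R\|w_x\|^2\le C_R\|w\|\,\|w_{xx}\|$. Young's inequality gives
\[
\mathcal E\le-C_R^{-1}\|w_{xx}\|^2+C_R\big(1+\|u_{xxx}\|^{8/5}\big)\|w\|^2,
\]
and a second application gives \eqref{diff}. The bounds \eqref{diff2} follow from $u_{xxx}=-p_x+\phi''(u)u_x$ and $(G(v)\xi,w)=-(g(v)\Sigma\xi,w_x)$.
\end{proof}

For a path $v$, define
\[
\sigma(v)=\inf\Big\{t\ge0:\ E(v(t))\ge R\ \text{ or }\int_0^t\|v_{xxx}\|^2\,\d r\ge L\Big\}.
\]
Given $T,\eta,R_0$, by \eqref{Lyap2} and \eqref{diff2} we can choose first $R>R_0$ and then $L$ such that
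\begin{equation}\label{loc}
\P(\sigma(u^y)\le T)\le\eta\qquad\text{for all }y\in K_{R_0}.
\end{equation}

\subsection{Existence}
\begin{proof}[Proof of Theorem~\ref{th:ex}]
Let $y,z\in K_{R_0}$. We use \eqref{Itow} with $h=0$, the bound \eqref{diff}, and Gronwall's lemma up to $\sigma(u^y)\wedge\sigma(u^z)$. For $f\in\mathrm{BL}$ we obtain
\[
|P_Tf(y)-P_Tf(z)|\le2\eta+e^{(R^jT+L)/2}\Lip(f)\|y-z\|.
\]
Thus $P_Tf$ is continuous. By \eqref{Lyap2} and the relative compactness of $\{A\le R\}$, the measures $T^{-1}\int_0^TP_t(y,\cdot)\,\d t$, $T\ge1$, are tight. Every limit point $\mu$ as $T\to\infty$ satisfies $\mu(P_tf)=\mu(f)$ for $f\in\mathrm{BL}$, and so is invariant.

Let now $\mu$ be any invariant probability measure. For $i\in\mathbb N$, invariance and \eqref{Lyap2} give
\[
\mu(\D\wedge i)\le\int_\X\min\{i,\,C+CV(y)/T\}\,\mu(\d y).
\]
Letting $T\to\infty$ and then $i\to\infty$, we find
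\begin{equation}\label{muD}
\mu(\D)\le C.
\end{equation}
In particular $\mu(H^3)=1$. Under (A4), the same argument with \eqref{Z1} gives $\mu(e^{\varsigma V})\le C$. Since $V\gtrsim\underline u^{-\kappa(\vt-2)/2}$ by \eqref{b1}, the tail bound follows.
\end{proof}

\section{Strong Feller property}\label{sec:sf}

\subsection{The truncated inverse of the noise coefficient}
Let $N\ge1$ be real and suppose that $q_k>0$ for $|k|\le N$. Put $\varrho_N=\max_{|k|\le N}q_k^{-1}$, and let $\Pi_N$ be the orthogonal projection onto the span of $\{e_k:|k|\le N\}$. For $w$ of zero mean, let $\mathcal Iw$ be its primitive of zero mean. We define $G_N^{-1}(v)w\in\ell^2$ as the sequence supported in $\{|k|\le N\}$ such that
\[
\Sigma\,G_N^{-1}(v)w=\Pi_N\Big(\frac{\mathcal Iw}{g(v)}\Big).
\]
It depends continuously on $(v,w)\in\X\times L^2$.

\begin{lem}\label{lem:inv}
For $v\in K_R$ and $w$ of zero mean,
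\begin{gather}
\|\Sigma G_N^{-1}(v)w\|\le C_R\|w\|,\qquad|G_N^{-1}(v)w|\le C_R\varrho_N\|w\|,\label{inv1}\\
G(v)G_N^{-1}(v)w=w-\partial_x\mathcal R,\qquad\text{with }\ \|\mathcal R\|\le C_RN^{-1}\|w\|.\label{inv2}
\end{gather}
If $w\in H^2$ and $\lambda\ge0$, then
\begin{equation}\label{inv3}
-2\lambda\big(G(v)G_N^{-1}(v)w,w\big)\le R^{-j}\|w_{xx}\|^2+\big(C_R(\lambda/N)^{4/3}-2\lambda\big)\|w\|^2.
\end{equation}
\end{lem}
\begin{proof}
By \eqref{b1}, $\|\mathcal Iw/g(v)\|_{H^1}\le C_R\|w\|$. This gives \eqref{inv1}, and also \eqref{inv2} with $\mathcal R=g(v)(\mathrm I-\Pi_N)(\mathcal Iw/g(v))$. The left-hand side of \eqref{inv3} equals $-2\lambda\|w\|^2-2\lambda(\mathcal R,w_x)$. By \eqref{interp},
\[
\lambda|(\mathcal R,w_x)|\le C_R\frac\lambda N\|w\|^{3/2}\|w_{xx}\|^{1/2},
\]
and Young's inequality concludes the proof.
\end{proof}

\subsection{Feedback controls}
The next lemma lets us use feedback laws without solving a closed-loop equation.

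\begin{lem}\label{lem:fb}
Let $y,z\in\X$ and $T,\eps>0$. Let $F:[0,T]\times\X\times\X\to\ell^2$ be bounded, Borel, and continuous in its last two variables. There is a control $h$, vanishing after $T$, such that $h(t)$ lies in the range of $F(t,\cdot,\cdot)$ for $t\le T$ and
\[
\E\int_0^T\big|h(t)-F\big(t,u^y(t),v^{z,h}(t)\big)\big|^2\,\d t\le\eps.
\]
\end{lem}
\begin{proof}
For $\delta>0$ put $t_\delta=\delta\lfloor t/\delta\rfloor$. Since $v^{z,h}|_{[0,t]}$ depends only on $h|_{[0,t]}$, we can define
\[
h_\delta(t)=F\big(t,u^y(t_\delta),v^{z,h_\delta}(t_\delta)\big)
\]
recursively on consecutive intervals of length $\delta$. These controls are bounded uniformly in $\delta$. By \eqref{CS}, the laws of $v^{z,h_\delta}$ are therefore tight in $C([0,T];\X)$.

Paths in a compact subset of $C([0,T];\X)$ are equicontinuous and take values in a compact set $\mathcal C\subset\X$. For each $t$, the map $F(t,\cdot,\cdot)$ is uniformly continuous on $\mathcal C\times\mathcal C$. By dominated convergence, the time integral in the statement tends to zero with $\delta$, uniformly over pairs of such paths. As $F$ is bounded, tightness gives the claim for small $\delta$.
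\end{proof}

From now on, $\chi_R:\X\to[0,1]$ is a continuous function equal to $1$ on $K_R$ and to $0$ outside $K_{2R}$.

\subsection{Proof of the strong Feller property}
Fix $T,\eta,R_0$ and distinct $y,z\in K_{R_0}$, and take $R,L$ as in \eqref{loc}. In this proof $C$ may depend on $T,R,L$ and on the constants in (A5). It does not depend on $y$, $z$, or the time $T'$ introduced below.

\smallskip\noindent\textsc{Step 1: the gain.}
Choose $\theta<a'<a<4$. For $t<T$ set
\[
N(t)=\Big(\frac T{T-t}\Big)^{\frac1{a-a'}},\qquad\lambda(t)=N(t)^a,\qquad
\Lambda(t)=\int_0^t\lambda\,\d r=\frac{T(a-a')}{a'}\big(N(t)^{a'}-1\big).
\]
Since $\frac43(a-1)<a$, and since $a'>\theta$, we have for all $t<T$
\begin{equation}\label{gain}
C_R\big(\lambda(t)/N(t)\big)^{4/3}\le\lambda(t)+C,\qquad
\lambda(t)^2\varrho_{N(t)}^2e^{-\Lambda(t)}\le C.
\end{equation}
Fix $T'<T$, and apply Lemma~\ref{lem:fb} on $[0,T']$ to
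\[
F(t,u,v)=-\chi_R(u)\chi_R(v)\,\lambda(t)\,G_{N(t)}^{-1}(v)(v-u),
\]
with $\eps$ to be chosen. Write $u=u^y$, $v=v^{z,h}$, $w=v-u$, and $\tau=\sigma(u)\wedge\sigma(v)\wedge T'$. We abbreviate $F(t,u(t),v(t))$ to $F$.

\smallskip\noindent\textsc{Step 2: decay and cost.}
On $[0,\tau]$ both cut-offs equal one. We insert \eqref{diff}, \eqref{diff2}, \eqref{inv3} and \eqref{gain} into \eqref{Itow}:
\[
\d\|w\|^2\le\big(C+\|u_{xxx}\|^2-\lambda\big)\|w\|^2\,\d t+C|h-F|\,\d t+\d\M.
\]
We multiply by $\exp(\Lambda(t)-Ct-\int_0^t\|u_{xxx}\|^2\d r)$, stop at $t\wedge\tau$, and take expectations. Since $\int_0^\tau\|u_{xxx}\|^2\d r\le L$, this gives
\[
e^{\Lambda(t)}\,\E\big[\|w(t)\|^2\ind_{t\le\tau}\big]\le C\big(\|y-z\|^2+e^{\Lambda(T')}\sqrt\eps\,\big).
\]
Choose $\eps$ such that $\eps+e^{\Lambda(T')}\sqrt\eps\le\|y-z\|^2$. Then
\begin{equation}\label{decay}
\E\big[\|w(t)\|^2\ind_{t\le\tau}\big]\le Ce^{-\Lambda(t)}\|y-z\|^2\qquad\text{for }t\le T'.
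\end{equation}
By \eqref{inv1} and \eqref{gain},
\[
\E\int_0^\tau|h|^2\,\d t\le2\eps+C\|y-z\|^2\int_0^{T'}\lambda^2\varrho_N^2e^{-\Lambda}\,\d t\le C\|y-z\|^2.
\]
By \eqref{Pinsker}, the total variation distance $\Delta$ between $\P$ and $\P^h$ on $\mathcal F_\tau$ is at most $C\|y-z\|$.

\smallskip\noindent\textsc{Step 3: comparison of the laws.}
Let $\Omega_0=\{\sigma(u)\wedge\sigma(v)>T'\}$. Both $\Omega_0$ and $\{\sigma(v)\le\sigma(u)\wedge T'\}$ belong to $\mathcal F_\tau$. Under $\P^h$ the process $v$ has the law of $u^z$, so \eqref{loc} yields
\[
\P(\Omega_0^c)\le\P(\sigma(u)\le T)+\P^h(\sigma(v)\le T)+\Delta\le2\eta+\Delta,
\qquad\P^h(\Omega_0^c)\le2\eta+2\Delta.
\]
For $f\in\mathrm{BL}$, with $\E^h$ denoting expectation under $\P^h$, we have
\begin{align*}
|P_{T'}f(z)-\E^hf(v(\tau))|&\le\P^h(\Omega_0^c),\\
|\E^hf(v(\tau))-\E f(v(\tau))|&\le\Delta,\\
|\E f(v(\tau))-P_{T'}f(y)|&\le\P(\Omega_0^c)+\Lip(f)\,\E\big[\|w(T')\|\ind_{\Omega_0}\big].
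\end{align*}
Adding these and using \eqref{decay}, we get
\[
|P_{T'}f(y)-P_{T'}f(z)|\le4\eta+C\big(1+\Lip(f)e^{-\Lambda(T')/2}\big)\|y-z\|.
\]
Now let $T'\uparrow T$. Then $\Lambda(T')\to\infty$, and the left-hand side converges by continuity of paths. The resulting bound does not involve $\Lip(f)$, so we may take the supremum over $f\in\mathrm{BL}$. After renaming $\eta$, this is the estimate of Theorem~\ref{th:sf}. The strong Feller property follows because $E$ is locally bounded on $\X$.\qed

\section{Irreducibility and uniqueness of the invariant measure}\label{sec:irr}

\subsection{Irreducibility}
Theorem~\ref{th:irr} is a consequence of the following statement, which also keeps track of the number of modes used.

\begin{prop}\label{prop:irr}
Let $\mathcal C\subset\X$ be compact, let $y_*\in\X$, and let $r,T>0$. There is $N$, depending only on these data and on structural constants, with the following property. If $q_k>0$ for $|k|\le N$, then
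\[
\P\big(\|\partial_x(u^z(T)-y_*)\|<r\big)>0\qquad\text{for all }z\in\mathcal C.
\]
\end{prop}
\begin{proof}
Here constants may depend on $\mathcal C,y_*,r,T$, but not on $N$ or $z$. Decreasing $r$, we may assume that all elements of $\mathcal C\cup\{y_*\}$ are at least $2r$. Choose a smooth probability density $\rho$ on $\T$ such that $\|\partial_x(z-\rho*z)\|\le r/4$ for all $z\in\mathcal C\cup\{y_*\}$. For $z\in\mathcal C$ put
\[
\gamma(t)=\rho*\big((1-t/T)z+(t/T)y_*\big).
\]
Then $\gamma\ge2r$, and $\gamma$ and $\partial_t\gamma$ are bounded in $H^3$. Hence there is $R$ such that every $v\in\X$ with $\|\partial_x(v-\gamma(t))\|\le r/2$ for some $t$ lies in $K_R$. Apply Lemma~\ref{lem:fb} to
\[
F(t,u,v)=-\chi_R(v)\,N\,G_N^{-1}(v)(v-\gamma(t)).
\]
Put $v=v^{z,h}$, $w=v-\gamma$, $Y=\|w_x\|^2$, and $\tau=T\wedge\inf\{t:Y\ge r^2/4\}$. It\^o's formula gives
\[
\tfrac12\d Y=\Big((J(v),w_{xxx})-(\partial_t\gamma_x,w_x)+\tfrac12\mathcal Q+(\partial_xG(v)h,w_x)\Big)\d t+\d\M,
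\]
where $\mathcal Q=\sum_k\|\partial_x^2(g(v)\psi_k)\|^2$ and $\d\langle Y\rangle\le4Y\mathcal Q\,\d t$. On $[0,\tau]$ we have
\begin{align*}
(J(v),w_{xxx})&\le-c\|w_{xxx}\|^2+C\|w_{xxx}\|,\\
\mathcal Q&\le C(1+\|v_{xx}\|^2)\le C(1+\|w_{xxx}\|),\\
(\partial_xG(v)F,w_x)&=-NY+N(\mathcal R,w_{xxx})\le-NY+C\|w_{xxx}\|,\\
(\partial_xG(v)(h-F),w_x)&\le|h-F|^2+C\mathcal Q.
\end{align*}
The second line uses $\|w_{xx}\|^2\le\|w_x\|\,\|w_{xxx}\|$, and the third uses \eqref{inv2}. In $\d(Y^2)=2Y\d Y+\d\langle Y\rangle$, all terms linear in $\|w_{xxx}\|$ are absorbed by the dissipation. Therefore
\[
\d(Y^2)\le\big(-4NY^2+CY+C|h-F|^2\big)\d t+\d\M\le C\big(N^{-1}+|h-F|^2\big)\d t+\d\M.
\]
It follows that $\E Y(\tau)^2\le(r/4)^4+CT/N+C\eps$. For $N$ large and $\eps$ small, this is less than $(r/2)^4$. So $Y(\tau)<r^2/4$ with positive probability. On that event $\tau=T$ and $\|\partial_x(v(T)-y_*)\|<r$. The event also has positive $\P^h$-probability, and under $\P^h$ the process $v$ has the law of $u^z$.
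\end{proof}

\subsection{Uniqueness of the invariant measure and exponential mixing}
\begin{proof}[Proof of Theorem~\ref{th:uniq}]
We first recall Khas'minskii's argument. If $P_t(y,\mathcal A)>0$, then the continuous function $P_{t/2}\ind_{\mathcal A}$ is positive on a non-empty open set. By Theorem~\ref{th:irr}, $P_t(z,\mathcal A)>0$ for every $z$. Thus the measures $P_t(y,\cdot)$, $y\in\X$, are mutually equivalent. Any invariant measure $\mu=\mu P_t$ is then equivalent to them and has full support.

Doob's theorem, in the form of \cite{KS15}, states the following. A Markov kernel on a Polish space with mutually equivalent transition probabilities has at most one invariant probability measure. If it has one, its iterates converge to it in total variation from every starting point. We apply this to $P_1$, using Theorem~\ref{th:ex}. Since $\|P_t(y,\cdot)-\mu\|_\TV$ is non-increasing in $t$, the first part of the theorem follows.

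Now assume (A4). By Propositions~\ref{prop:1} and~\ref{prop:2}, $\mathcal LV\le C-cV^{1+\eps_0}$. Choose $R_1$ such that
\[
C\le\tfrac c2R_1^{1+\eps_0}\qquad\text{and}\qquad\tfrac2{c\eps_0}R_1^{-\eps_0}\le\tfrac12,
\]
and let $\tau=\inf\{t:V(u^y(t))\le R_1\}$. The function $R_1^{-\eps_0}-V^{-\eps_0}$ is increasing and concave in $V$. Before $\tau$ it takes values in $[0,R_1^{-\eps_0}]$ and has drift at most $-c\eps_0/2$. Hence $\E\tau\le\frac12$ and $\P(\tau\le1)\ge\frac12$, for every $y$. Since $V(u^y(t))-Ct$ is a supermartingale,
\[
\E\big[V(u^y(1))\ind_{\tau\le1}\big]\le R_1+C.
\]
By Markov's inequality there is $R$ such that $P_1(y,K_R)\ge\frac14$ for all $y\in\X$.

The set $K_R$ is compact for the $L^2$ distance. By Theorem~\ref{th:sf}, the function $(y,z)\mapsto\|P_1(y,\cdot)-P_1(z,\cdot)\|_\TV$ is continuous on $K_R\times K_R$ for this distance. It is less than $1$ by equivalence, so it is at most $1-\delta$ for some $\delta>0$. Integrating it against $P_1(y,\cdot)\otimes P_1(z,\cdot)$ gives
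\[
\|P_2(y,\cdot)-P_2(z,\cdot)\|_\TV\le1-\delta/16\qquad\text{for all }y,z\in\X.
\]
Thus $P_2$ is a strict contraction in total variation, and the exponential bound follows.
\end{proof}

\subsection{Finitely many forced modes}
\begin{proof}[Proof of Theorem~\ref{th:fin}]
For $r\le M/2$ let $\mathcal B_r=\{y\in\X:\|y_x\|<r\}$. These sets lie in $K_{R_0}$ for a structural $R_0$.

\smallskip\noindent\textsc{Step 1: choice of the constants.}
Let $y,z\in K_{R_0}$, let $h$ be a control with $\|\Sigma h\|\le1$, and put $u=u^y$, $v=v^{z,h}$, $w=v-u$. We apply Proposition~\ref{prop:3} with $R'=\max\{2,E(u),E(v)\}$. The factor $e^{\varsigma V}$ dominates every power of $E$. Hence there is a structural $C_1$ such that $\zeta=C_1(Z(u)+Z(v))$ satisfies
\begin{equation}\label{zeta}
\mathcal E(u,v)\le-(R')^{-j}\|w_{xx}\|^2+\zeta\|w\|^2,\qquad R'\le\zeta,\qquad2|(G(v)\xi,w)|\le\zeta^{1/2}|\xi|.
\end{equation}
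By \eqref{Z2} there is a structural $L\ge1$ such that
\[
\tau_1=\inf\Big\{t:\int_0^t\zeta\,\d t'>L(1+t)\Big\}
\]
is infinite with probability at least $\frac34$. Set $R=2L$ and $\lambda=4L+4$. With $C_{2R}$ as in Lemma~\ref{lem:inv}, choose $N$, $\delta$ and $r\le M/2$ such that
\[
N^4\ge C_{2R}^3\lambda,\qquad\delta=(\lambda C_{2R})^{-1},\qquad20r^2\le\delta^2e^{-3L-2}.
\]
All these constants are structural. We assume from now on that $q_k>0$ for $|k|\le N$.

\smallskip\noindent\textsc{Step 2: coupling near the flat film.}
We claim that for all $y,z\in\mathcal B_r$ and $T>0$ there is a control $h$ such that
\begin{equation}\label{couple}
\int_0^\infty|h|^2\,\d t\le\varrho_N^2,\qquad
\P\big(\|v^{z,h}(t)-u^y(t)\|\le\delta e^{-t}\ \text{for all }t\le T\big)\ge\tfrac12.
\end{equation}
Apply Lemma~\ref{lem:fb} to $F(t,u,v)=-\lambda'G_N^{-1}(v)(v-u)$, with the saturated gain
\[
\lambda'=\lambda\,\chi_R(u)\chi_R(v)\min\Big\{1,\frac{\delta e^{-t}}{\|v-u\|}\Big\}.
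\]
By \eqref{inv1}, $\|\Sigma F(t,\cdot,\cdot)\|\le e^{-t}$. The same bound then holds for $\Sigma h(t)$. This gives the cost estimate in \eqref{couple} and shows that Step 1 applies.

Whenever $\lambda'>0$ we have $R'\le2R$ and $C_{2R}(\lambda'/N)^{4/3}\le\lambda'$. Using \eqref{inv3} on $K_{2R}$ and \eqref{zeta} in \eqref{Itow}, we obtain
\[
\d\|w\|^2\le(\zeta-\lambda')\|w\|^2\,\d t+\zeta^{1/2}|h-F|\,\d t+\d\M\qquad\text{on }[0,T].
\]
Let $\tau_2=\inf\{t:\|w(t)\|\ge\delta e^{-t}\}$, which is positive because $\|y-z\|<2r<\delta$. Put $\tau=\tau_1\wedge\tau_2\wedge T$ and $\Theta(t)=\exp\int_0^t(\lambda'-\zeta)\,\d t'$. Since $\Theta\le e^{\lambda T}$, for $\eps$ small we have
\[
\E\big[\Theta(\tau)\|w(\tau)\|^2\big]\le\|y-z\|^2+e^{\lambda T}\big(L(1+T)\eps\big)^{1/2}\le5r^2.
\]
Before $\tau_2$ the gain $\lambda'$ equals $\lambda$ unless $\zeta>R$. For $t\le\tau_1$, the set of times in $[0,t]$ at which $\zeta>R$ has measure at most $(1+t)/2$. Therefore
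\[
\Theta(t)\ge\exp\Big(\frac{\lambda(t-1)}2-L(1+t)\Big)\ge e^{2t-3L-2}\qquad\text{for }t\le\tau.
\]
On the event $\{\tau_2\le\tau_1\wedge T\}$ we thus have $\Theta(\tau)\|w(\tau)\|^2\ge\delta^2e^{-3L-2}$. By the choice of $r$, this event has probability at most $\frac14$. As $\P(\tau_1<\infty)\le\frac14$, the claim \eqref{couple} follows.

\smallskip\noindent\textsc{Step 3: conclusion.}
By \eqref{muD} there is a structural compact set $\mathcal C\subset\X$ to which every invariant probability measure gives mass at least $\frac12$. Apply Proposition~\ref{prop:irr} with this set, with $y_*\equiv M$, $T=1$, and the radius $r$ above. We obtain a structural $N_*\ge N$ such that, if $q_k>0$ for $|k|\le N_*$, every invariant probability measure charges $\mathcal B_r$.

Let $\mu_1,\mu_2$ be ergodic invariant measures and let $f\in\mathrm{BL}$. By Birkhoff's theorem there are $y,z\in\mathcal B_r$ such that, almost surely,
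\[
\frac1T\int_0^Tf(u^y)\,\d t\to\mu_1(f),\qquad\frac1T\int_0^Tf(u^z)\,\d t\to\mu_2(f).
\]
For each $T$ take a control $h_T$ as in \eqref{couple}. Its cost is bounded independently of $T$, so \eqref{CS} shows that $T^{-1}\int_0^Tf(v^{z,h_T})\,\d t\to\mu_2(f)$ in $\P$-probability. With probability at least $\frac12$, this average differs from the average along $u^y$ by at most $\Lip(f)\delta/T$. Hence $\mu_1(f)=\mu_2(f)$, and so $\mu_1=\mu_2$. The ergodic decomposition theorem completes the proof.
\end{proof}

\end{document}
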